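\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BX}{\mathbb X}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Killed Markov processes and semilinear systems\\ with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's existence theorem for systems
$-Au=F(x,u)+\mu$, where $A$ generates a right Markov process, $\mu$ is a
smooth measure and $F$ obeys a generalized sign condition. The solution
comes from one application of Schauder's theorem, made possible by killing
the process at a rate which dominates $F$. No approximating equations are
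needed. The argument treats together the two previously known cases,
semi-Dirichlet forms with the compactness property and right processes
satisfying Meyer's hypothesis (L). It also applies to right processes whose
resolvent is only assumed to be order compact on $L^1$.
\end{abstract}

\section{Introduction}

Let $\BX$ be a right Markov process on a Radon metrizable space $E$, with
generator $A$, resolvent $\{R_\alpha\}$ and potential operator $R=R_0$. We
consider the system
\begin{equation}\label{eq1.1}
-Au=F(x,u)+\mu,
\end{equation}
in which $\mu=(\mu_1,\dots,\mu_N)$ is a vector of smooth measures and
$F:E\times\BR^N\to\BR^N$ is continuous in the second variable. The growth of
$F$ is not restricted. It is replaced by the sign condition
\[
\langle F(x,y),y\rangle\le G(x)|y|,
\]
where $G\ge0$ has finite potential. The full hypotheses are listed in
Section \ref{sec3}.

Scalar equations with monotone $F$ were solved by Klimsiak and Rozkosz
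\cite{KR1} through a nonlinear Feynman--Kac formula. For systems that
formula may be meaningless, because $R|F(\cdot,u)|$ can be infinite.
Klimsiak therefore defined solutions by a backward stochastic differential
equation, first for the Laplacian \cite{K1} and then for general operators
\cite{K2}. Two existence theorems are proved in \cite{K2}. One concerns
semi-Dirichlet forms whose resolvent has a certain compactness property, and
the other concerns right processes satisfying Meyer's hypothesis (L). In
both, truncated systems are solved first and the main work is the passage to
the limit. That step uses a criterion for almost everywhere convergence of
subsequences, the stability of the compactness property under restriction to
finely open sets, localization by stopping times, a diagonal argument and a
stability estimate for backward equations.

The later proofs known to us deal with a single equation. A shorter analytic
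proof, again by approximation, is given in \cite{KR2} for symmetric forms,
bounded $\mu$, $G=0$ and a stronger integrability assumption on $F$. Methods
of sub- and supersolutions for scalar problems are developed in
\cite{K3,K4}.

Our proof has no passage to the limit in the equation. Put
\[
v=RG+\sum_{i=1}^NR|\mu_i|,\qquad k(x)=1+\sup_{|y|\le v(x)}|F(x,y)|,
\]
and let $\pi u(x)$ be the projection of $u(x)$ onto the ball
$\{|y|\le v(x)\}$. In place of (\ref{eq1.1}) we solve
\begin{equation}\label{eq1.2}
-Au+ku=F(x,\pi u)+k\,\pi u+\mu.
\end{equation}
The inverse $Q$ of $-A+k$ is the potential operator of $\BX$ killed at rate
$k$. However singular $k$ may be,
\[
Qk\le1,\qquad Q(kv)\le v.
\]
So the nonlinear terms in (\ref{eq1.2}) are bounded by a fixed function with
finite $Q$-potential. The resolvent identity transfers compactness from
$R_\alpha$ to $Q$, and Schauder's theorem solves (\ref{eq1.2}). The sign
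condition then gives $|u|\le v$. Hence $\pi u=u$, and the added terms cancel.

The individual tools are not new. Truncating at a barrier and adding a linear
term to both sides is the classical modified problem of the method of sub-
and supersolutions. See \cite{Hartman,Frigon} for balls and tubes as barriers
for ordinary differential systems, and \cite{MP} for truncation combined with
Schauder's theorem when the data are measures. Operators such as $Q$ and
their resolvent identity are standard in Markov potential theory (see, e.g.,
\cite{Neveu}). The barrier $v$, and the use of the It\^o--Tanaka inequality
to obtain it, are taken from \cite{K2}. Our contribution is the choice of the
unbounded killing rate $k$, which makes one fixed point argument sufficient.
No result of \cite{K2} is used.

Section \ref{sec2} fixes the setting and contains three short lemmas. The
existence theorem is proved in Section \ref{sec3}. In Section \ref{sec4} we
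read off both theorems of \cite{K2}. We also obtain existence for right
processes under order compactness of the resolvent alone, as anticipated in
the introduction of \cite{K2}.

\section{Killing and the compactness property}\label{sec2}

\subsection{Right Markov processes}

Let $\BX=(X_t,P_x)$ have life-time $\zeta$, cemetery $\Delta$ and the usual
augmented filtration $\{\FF_t\}$. As in \cite{K2}, its transition function is
assumed to be Borel. Functions vanish at $\Delta$, additive functionals are
constant on $[\zeta,\infty)$, and
$R_\alpha f(x)=E_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt$. We fix a
$\sigma$-finite Borel measure $m$ and assume one of the following:
\begin{enumerate}
\item[(A)] $m$ is excessive for $\BX$;
\item[(B)] $\BX$ is the Hunt process of a regular semi-Dirichlet form
$(\EE,D[\EE])$ on $L^2(E;m)$, with lower bound $\alpha_0\ge0$.
\end{enumerate}

A set is \emph{exceptional} if it lies in a Borel set $B$ with
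$P_m(X_t\in B\text{ for some }t\ge0)=0$, and ``q.e.'' means outside an
exceptional set. These are the $m$-polar sets in case (A) and the sets of
zero capacity in case (B) (see \cite[Chapter 1]{BB} and
\cite[Chapter 3]{Oshima}). A Borel exceptional set is \emph{inessential} if
$\BX$, started outside it, almost surely never enters it. We use three
standard facts (see \cite[Section 6]{GS} and \cite{BB,Oshima}).
\begin{enumerate}
\item[(E1)] Every exceptional set is contained in an inessential set.
\item[(E2)] Every excessive function is nearly Borel, and so agrees q.e. with
a Borel function.
\item[(E3)] If $m(B)=0$, then $R_1\mathbf 1_B=0$ q.e.
\end{enumerate}
For (E3), note that under (A) or (B) the $1$-excessive function
$R_1\mathbf 1_B$ vanishes $m$-a.e., and the process cannot leave its zero
set. \emph{Deleting} an inessential set $\NN$ means restricting $\BX$ to
$E\setminus\NN$. The result is again a right process with the properties
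(E1)--(E3).

To a positive smooth measure $\mu$ the Revuz correspondence assigns an
increasing right continuous additive functional $A^\mu$, defined for starting
points outside an inessential set. It is co-natural in case (A)
\cite[Section 6]{FG} and continuous in case (B) \cite[Section 4.1]{Oshima}.
Outside that set, $R\mu(x)=E_xA^\mu_\infty$ is an excessive function. Nothing
else about smooth measures will be needed. For signed $\mu$ we put
$A^\mu=A^{\mu^+}-A^{\mu^-}$.

\subsection{Killed processes}

In this subsection $k:E\to[0,\infty)$ is a Borel function such that
\begin{equation}\label{eq2.1}
K_t:=\int_0^tk(X_s)\,ds<\infty\quad\text{for all }t\ge0,\quad
P_x\text{-a.s.},\quad x\in E.
\end{equation}
The first lemma is the usual Feynman--Kac calculation.

\begin{lm}\label{lm1}
Let $\Gamma$ be a difference of two increasing additive functionals defined
for all starting points. Suppose that
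$E_x\int_0^\infty e^{-K_t}\,|d\Gamma_t|<\infty$ for all $x$, and that
$z(x)=E_x\int_0^\infty e^{-K_t}\,d\Gamma_t$ is Borel. Then, under every
$P_x$,
\begin{equation}\label{eq2.2}
e^{-K_\tau}z(X_\tau)
=E_x\Big(\int_{(\tau,\infty)}e^{-K_t}\,d\Gamma_t\,\Big|\,\FF_\tau\Big)
\end{equation}
for finite stopping times $\tau$, the process $z(X)$ is c\`adl\`ag, and
$z(X_t)+\Gamma_t-\int_0^t(kz)(X_s)\,ds$ is a local martingale.
\end{lm}

\begin{proof}
Formula (\ref{eq2.2}) is the strong Markov property. It shows that the
optional process $L_t=e^{-K_t}z(X_t)+\int_0^te^{-K_s}\,d\Gamma_s$ agrees at
every finite stopping time with the c\`adl\`ag martingale closed by
$\int_0^\infty e^{-K_s}\,d\Gamma_s$. By the optional section theorem
\cite[Chapter IV]{DM}, the two processes are indistinguishable. Hence $z(X)$
is c\`adl\`ag, and integration by parts gives
$dz(X_t)=(kz)(X_t)\,dt-d\Gamma_t+e^{K_t}\,dL_t$.
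\end{proof}

Suppose now that $k\ge1$, and define the Borel kernel
\[
Qf(x)=E_x\int_0^\infty e^{-K_t}f(X_t)\,dt.
\]
Since $\int_0^\infty e^{-K_t}\,dK_t\le1$ and $Q\le R_1$, we have
\begin{equation}\label{eq2.3}
Q1\le Qk\le1,\qquad Q\mathbf 1_B=0\ \text{ q.e. whenever }m(B)=0.
\end{equation}
For $\alpha>0$ and bounded Borel $f$ there is the resolvent identity
\begin{equation}\label{eq2.4}
Qf=R_\alpha f+Q\big((\alpha-k)R_\alpha f\big).
\end{equation}
Indeed, the last term converges absolutely by (\ref{eq2.3}). By the Markov
property and Fubini's theorem, its value at $x$ is
\[
E_x\int_0^\infty e^{-\alpha s}f(X_s)
\int_0^s(\alpha-k(X_t))e^{\alpha t-K_t}\,dt\,ds
=E_x\int_0^\infty(e^{-K_s}-e^{-\alpha s})f(X_s)\,ds.
\]

\begin{df}
We say that \emph{condition} (C) holds if there is a Borel function $g$,
$0<g\le1$, with the following property. For every sequence of Borel functions
$0\le f_n\le g$ one can find $\alpha>0$ and a subsequence along which
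$R_\alpha f_n$ converges $m$-a.e.
\end{df}

Deleting an inessential set preserves (C). We show in Section \ref{sec4} that
each of the compactness assumptions of \cite{K2} implies (C).

\begin{lm}\label{lm2}
Assume \textup{(C)}, and let $k\ge1$ satisfy \textup{(\ref{eq2.1})}. Let
$\nu$ be a finite measure equivalent to $m$, and let $b\ge k$ be a finite
Borel function with $Qb\in L^1(\nu)$.
\begin{enumerate}
\item[\rm(i)] If $f_n\to f$ $m$-a.e. and $|f_n|\le cb$ for a constant $c$,
then $Qf_n\to Qf$ in $L^1(\nu)$.
\item[\rm(ii)] The set $\{Qf:|f|\le b\}$ is relatively compact in $L^1(\nu)$.
\end{enumerate}
\end{lm}

\begin{proof}
The measure $\nu Q$ integrates $b$, and $\nu Q\ll m$ by (\ref{eq2.3}). Since
$\|Qf_n-Qf\|_{L^1(\nu)}\le\int|f_n-f|\,d(\nu Q)$, dominated convergence gives
(i).

Fix $j\ge1$ and let $|f_n|\le jg$. By (C), applied to $(f_n+jg)/(2j)$, there
is $\alpha>0$ such that the uniformly bounded functions $R_\alpha f_n$
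converge $m$-a.e. along a subsequence. Along it both terms on the right of
(\ref{eq2.4}) converge in $L^1(\nu)$, the second one by (i). Thus
$S_j=\{Qf:|f|\le jg\}$ is relatively compact. If $|f|\le b$, then truncating
$f$ at $\pm jg$ shows that $Qf$ lies within distance
$\|Q((b-jg)^+)\|_{L^1(\nu)}$ of $S_j$. By (i), this number tends to $0$ as
$j\to\infty$. Hence the set in (ii) is totally bounded.
\end{proof}

\subsection{Hunt processes of semi-Dirichlet forms}

In case (A) we call a function $u$ \emph{quasi-continuous} if it is finely
continuous q.e., that is, if $u(X)$ is right continuous $P_x$-a.s. for q.e.
$x$. In case (B) the word has its capacitary meaning: $u$ becomes continuous
after removing an open set of arbitrarily small capacity. It is well known
that the first property implies the second. We include a proof for
completeness.

\begin{lm}\label{lm3}
In case \textup{(B)}, let $u:E\to\BR$ be Borel, and let $u(X)$ be right
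continuous $P_x$-a.s. for all $x$ outside an exceptional set $\NN$. Then $u$
is quasi-continuous.
\end{lm}

\begin{proof}
Fix $\beta>\alpha_0$ and a bounded, strictly positive Borel function
$\psi\in L^2(E;m)$. We use the standard fact that a $\beta$-excessive
function $s\le R_\beta\psi$ belongs to $D[\EE]$ and is quasi-continuous (see
\cite{MOR,Oshima}). For rational $r$ let
$\sigma_r=\inf\{t>0:X_t\in\{u\le r\}\}$ and
\[
\varphi_r(x)=E_x\int_0^{\sigma_r}e^{-\beta t}\psi(X_t)\,dt
=R_\beta\psi(x)-E_x\big[e^{-\beta\sigma_r}R_\beta\psi(X_{\sigma_r})\big].
\]
This is a difference of two such functions, so it is quasi-continuous.
Outside $\NN$, right continuity gives
$\{u>r\}\subset\{\varphi_r>0\}\subset\{u\ge r\}$, and therefore
$\{u>a\}=\bigcup_{r>a}\{\varphi_r>0\}$ for every real $a$. Choose an open set
$U\supset\NN$ of arbitrarily small capacity such that all the $\varphi_r$ are
continuous on $E\setminus U$. Then $u$ is lower semicontinuous on
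$E\setminus U$. The same argument applies to $-u$.
\end{proof}

\section{Systems with measure data}\label{sec3}

A Borel function $f$ is \emph{quasi-integrable} if, for q.e. $x$, we have
$P_x$-a.s. $\int_0^t|f(X_s)|\,ds<\infty$ for all $t\ge0$. Let
$F:E\times\BR^N\to\BR^N$ be Borel. The following hypotheses, and the
definition after them, are those of \cite{K2}.
\begin{enumerate}
\item[(H1)] Each $\mu_i$ is smooth and $R|\mu_i|<\infty$ q.e.
\item[(H2)] $\sup_{|y|\le r}|F(\cdot,y)|$ is quasi-integrable for each
$r\ge0$.
\item[(H3)] $F(x,\cdot)$ is continuous for each $x\in E$.
\item[(H4)] $\langle F(x,y),y\rangle\le G(x)|y|$ on $E\times\BR^N$, where
$G\ge0$ is Borel and $RG<\infty$ q.e.
\end{enumerate}

\begin{df}
A Borel function $u:E\to\BR^N$ is a \emph{solution} of (\ref{eq1.1}) if
\begin{enumerate}
\item[(a)] $u$ is quasi-continuous, and for q.e. $x$ the family
$\{u(X_\tau):\tau\text{ a stopping time}\}$ is uniformly integrable under
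$P_x$;
\item[(b)] $u(X_{t\wedge\zeta})\to0$ as $t\to\infty$, $P_x$-a.s. for q.e. $x$;
\item[(c)] $F(\cdot,u)$ is quasi-integrable;
\item[(d)] there is an additive functional $M$ such that, for q.e. $x$, $M$
is a local martingale under $P_x$ and $P_x$-a.s., for all $T>0$ and
$t\le T\wedge\zeta$,
\[
u(X_t)=u(X_{T\wedge\zeta})+\int_t^{T\wedge\zeta}F(X_s,u(X_s))\,ds
+\int_t^{T\wedge\zeta}dA^\mu_s-\int_t^{T\wedge\zeta}dM_s.
\]
\end{enumerate}
\end{df}

We write $A^{|\mu|}=\sum_iA^{|\mu_i|}$ and $R|\mu|=\sum_iR|\mu_i|$. We also
put $\sgn y=y/|y|$ for $y\ne0$, and $\sgn0=0$. Two classical results are
needed. The first is Schauder's theorem: a continuous map of a Banach space
into itself with relatively compact range has a fixed point. The second is
the It\^o--Tanaka inequality: for an $\BR^N$-valued semimartingale $Y$,
\begin{equation}\label{eq3.1}
|Y_t|-\int_0^t\langle\sgn Y_{s-},dY_s\rangle\quad\text{is increasing in }t.
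\end{equation}
It follows from It\^o's formula for the convex function
$(|y|^2+\varepsilon^2)^{1/2}$ by letting $\varepsilon\downarrow0$.

\begin{tw}\label{tw1}
Assume \textup{(A)} or \textup{(B)}, condition \textup{(C)} and
\textup{(H1)--(H4)}. Then \textup{(\ref{eq1.1})} has a solution $u$ such that
$|u|\le RG+R|\mu|$ q.e.
\end{tw}

\begin{proof}
We may delete inessential sets, provided that at the end we extend $u$ by
zero on them. By (E1) and (E2), we may thus assume that the functionals
$A^{\mu_i^\pm}$ are defined for all starting points, that $RG$ and
$R\mu_i^\pm$ are finite and Borel, and that the integrability in (H2) holds
for all starting points and all integers $r$.

\smallskip
\noindent\emph{Step 1. The killing rate.} Put
\[
V_t=\int_0^tG(X_s)\,ds+A^{|\mu|}_t,\qquad v(x)=E_xV_\infty=RG(x)+R|\mu|(x),
\qquad p=R\mu.
\]
Then $|p|\le v$. By Lemma \ref{lm1} with zero killing rate, $v(X)+V$ and
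$p(X)+A^\mu$ are c\`adl\`ag local martingales, and
\begin{equation}\label{eq3.2}
v(X_\tau)=E_x(V_\infty-V_\tau\,|\,\FF_\tau)
\end{equation}
for finite stopping times $\tau$. Define
\[
k(x)=1+\sup_{|y|\le v(x)}|F(x,y)|,\qquad b=k(1+2v).
\]
By (H3) these functions are finite and Borel. The c\`adl\`ag paths of $v(X)$
are bounded on bounded intervals, so (H2) implies (\ref{eq2.1}). By
(\ref{eq3.2}),
\[
Q(kv)(x)\le E_x\Big[V_\infty\int_0^\infty e^{-K_t}\,dK_t\Big]\le v(x).
\]
Together with (\ref{eq2.3}) this gives $Qb\le1+2v$. Choose a finite measure
$\nu$, equivalent to $m$, with $v\in L^1(\nu)$. Then Lemma \ref{lm2} applies.

\smallskip
\noindent\emph{Step 2. The fixed point.} For Borel $u:E\to\BR^N$ set
\[
\pi u=(|u|\wedge v)\sgn u,\qquad f_u=F(\cdot,\pi u)+k(\pi u-p),\qquad
\Phi(u)=p+Qf_u.
\]
We have $|f_u|\le b$ for every $u$. By (\ref{eq2.3}), $\Phi$ respects
equality $m$-a.e., so it maps $L^1(\nu;\BR^N)$ into itself. Its range is
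relatively compact by Lemma \ref{lm2}(ii). If $u_n\to u$ in this space, then
every subsequence has a further subsequence along which $u_n\to u$ $m$-a.e.,
and hence $f_{u_n}\to f_u$ $m$-a.e. by (H3). So $\Phi$ is continuous by Lemma
\ref{lm2}(i). By Schauder's theorem it has a fixed point $u_0$.

Let $u$ be the everywhere defined Borel function $p+Qf_{u_0}$. Then $u=u_0$
$m$-a.e., so $Qf_u=Qf_{u_0}$ q.e. by (\ref{eq2.3}). After deleting one more
inessential set, we have $u=p+Qf_u$ everywhere. Apply Lemma \ref{lm1} to the
coordinates of $\Gamma_t=\int_0^tf_u(X_s)\,ds$, and add the local martingale
$p(X)+A^\mu$. Since $f_u-kQf_u=F(\cdot,\pi u)+k(\pi u-u)$, we find that
\begin{equation}\label{eq3.3}
M_t=u(X_t)-u(X_0)+\int_0^t\big(F(\cdot,\pi u)+k(\pi u-u)\big)(X_s)\,ds
+A^\mu_t
\end{equation}
is a c\`adl\`ag local martingale under every $P_x$.

\smallskip
\noindent\emph{Step 3. The bound $|u|\le v$.} For a unit vector $e$ and
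$r>0$, (H4) gives $\langle e,F(x,re)\rangle\le G(x)$. By (H3) this also holds
for $r=0$. Consequently
\begin{equation}\label{eq3.4}
\big\langle\sgn u,\,F(\cdot,\pi u)+k(\pi u-u)\big\rangle\le G+k(v-|u|),
\end{equation}
the inequality being trivial where $u=0$.

Fix $x$. Write $dU\succeq dW$ if, under $P_x$, the process $U-W$ is the sum of
a local martingale and an increasing process. Apply (\ref{eq3.1}) to
$Y=u(X)$. Use (\ref{eq3.3}), (\ref{eq3.4}), the bound
$|dA^\mu|\le dA^{|\mu|}$ and the fact that $Y_{t-}=Y_t$ for a.e. $t$. This
yields
\[
d|u(X_t)|\succeq\big(k(|u|-v)\big)(X_t)\,dt-dV_t.
\]
Since $v(X)+V$ is a local martingale, the process $Z=(|u|-v)(X)$ satisfies
$dZ_t\succeq Z_t\,dK_t$. Hence $d(e^{-K_t}Z_t)\succeq0$, and in particular
$e^{-K}Z\ge Z_0+L$ for a local martingale $L$ with $L_0=0$. Let
$\tau_n\uparrow\infty$ be bounded stopping times which reduce $L$. From
$|p|\le v$ we get $|u|-v\le|Qf_u|$. Therefore, by (\ref{eq2.2}),
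\[
|u(x)|-v(x)\le E_x\big[e^{-K_{\tau_n}}|Qf_u(X_{\tau_n})|\big]
\le E_x\int_{\tau_n}^\infty e^{-K_t}b(X_t)\,dt.
\]
The right side tends to $0$ because $Qb(x)<\infty$. Thus $|u|\le v$, that is,
$\pi u=u$.

\smallskip
\noindent\emph{Step 4. Conclusion.} Formula (\ref{eq3.3}) now reads
\[
M_t=u(X_t)-u(X_0)+\int_0^tF(X_s,u(X_s))\,ds+A^\mu_t.
\]
This is an additive functional. As a defining set take those paths in the
defining sets of the $A^{\mu_i^\pm}$ for which $u(X)$ is c\`adl\`ag and $K$ is
finite; this set is shift invariant and has full measure. So (d) holds.
Condition (c) follows from $|F(\cdot,u)|\le k$ and (\ref{eq2.1}). By
(\ref{eq3.2}), the variables $v(X_\tau)$ are uniformly integrable, and
$v(X_t)\to0$ a.s. by martingale convergence. Since $|u|\le v$, this gives (b)
and the second part of (a). Finally, $u(X)$ is right continuous, so $u$ is
quasi-continuous, by definition in case (A) and by Lemma \ref{lm3} in case
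(B).
\end{proof}

\section{Applications}\label{sec4}

Let $\mathcal B_1$ be the set of Borel functions with values in $[0,1]$. In
the terminology of \cite{K2}, $(\BX,\mathcal B_1,m)$ has the \emph{compactness
property} if every sequence in $\mathcal B_1$ has a subsequence $\{f_n\}$ such
that $R_\alpha f_n$ converges $m$-a.e. for all $\alpha$ in some unbounded
subset of $(0,\infty)$. Meyer's \emph{hypothesis} (L) says that, for some
$\sigma$-finite measure $\xi$, $R_1(x,\cdot)\ll\xi$ for every $x\in E$. An
operator on $L^1(E;m)$ is \emph{order compact} if it maps each order interval
$[0,g]$ to a relatively compact set.

\begin{wn}\label{wn1}
Under \textup{(H1)--(H4)}, the system \textup{(\ref{eq1.1})} has a solution in
each of the following cases:
\begin{enumerate}
\item[\rm(i)] \textup{(A)} or \textup{(B)} holds, and $(\BX,\mathcal B_1,m)$
has the compactness property;
\item[\rm(ii)] $m$ is excessive, and $\BX$ satisfies \textup{(L)};
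\item[\rm(iii)] $m$ is excessive, and $R_\alpha$ is order compact on
$L^1(E;m)$ for some $\alpha>0$.
\end{enumerate}
\end{wn}

\begin{proof}
By Theorem \ref{tw1} it suffices to check (C). In case (i) take $g=1$.

In case (ii) also take $g=1$; the following argument is classical. We may
assume that $\xi$ is finite. A sequence in $\mathcal B_1$ has a subsequence
$\{f_n\}$ which converges weakly in $L^2(\xi)$. Since it is uniformly bounded,
$\int f_nh\,d\xi$ converges for every $h\in L^1(\xi)$. Taking for $h$ the
density of $R_1(x,\cdot)$ shows that $R_1f_n(x)$ converges for every $x$.

In case (iii) take any Borel $g\in L^1(E;m)$ with $0<g\le1$, and recall that
a sequence convergent in $L^1(E;m)$ has a subsequence convergent $m$-a.e.
\end{proof}

Case (i) under (B) is the existence theorem of \cite[Section 3]{K2}, and case
(ii) is that of \cite[Section 4]{K2}. Both are stated there for transient
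processes, an assumption we have not used. Case (iii) requires neither a
Dirichlet form nor hypothesis (L).

\end{document}
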